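\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,tmargin=35mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
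\DeclareMathOperator{\wt}{wt}

\title[Direct products of weak modules]{Exactness of direct products of weak modules\\ and $C_2$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. We show that $V$ is $C_2$-cofinite as soon as its category of weak modules has enough projectives, or merely exact direct products. This is the converse of the known existence theorem for projective generators. Moreover, if $V$ is not $C_2$-cofinite, then no simple admissible module is a quotient of a projective weak module. The proof combines closed subcategories with a growth estimate for a filtration of weak modules by slopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vertex operator algebra $V$ has several categories of representations, among them
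\begin{itemize}
\item the ordinary modules, on which $L(0)$ is diagonalizable with finite-dimensional eigenspaces and lower truncated spectrum,
\item the admissible modules, which are graded by the nonnegative integers, and
\item the weak modules, on which no grading is imposed.
\end{itemize}
The weak modules form a Grothendieck category $\Mod V$, which does not depend on the conformal vector. It is well understood when $V$ is of CFT type and satisfies Zhu's $C_2$-cofiniteness condition \cite{Zhu}. In that case $\Mod V$ is equivalent to the module category of a finite-dimensional algebra (Theorem~\ref{thm:known}). In particular it has enough projectives, and it satisfies Grothendieck's condition Ab4*, the exactness of direct products.

The converse problem is to decide whether these homological properties force $C_2$-cofiniteness, or whether some further vertex operator algebras have weak modules that behave like the modules over a ring. To our knowledge this has remained open. For $V$ of CFT type, $C_2$-cofiniteness is known to follow if
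\begin{itemize}
\item $L(0)$ is diagonalizable on all weak modules (Li \cite{Li99}), or more generally every weak module is a direct sum of generalized eigenspaces of $L(0)$ (Miyamoto \cite{Miy}),
\item every $\bbZ$-graded weak module is completely reducible (Dong and Yu \cite{DY}), or
\item $V$ is simple and strongly finitely generated, and its Zhu algebra is finite-dimensional (the recent preprint \cite[Theorem~1]{ZC}).
\end{itemize}
Each of these hypotheses is a finiteness or semisimplicity condition. Having enough projectives is a condition of another kind, since it holds for the modules over an arbitrary ring.

We solve the converse problem for self-dual, strongly finitely generated algebras.

\begin{Theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. The following are equivalent:
\begin{enumerate}
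\item $\Mod V$ has exact direct products.
\item $\Mod V$ has enough projectives.
\item Some simple admissible $V$-module is a quotient of a projective object of $\Mod V$.
\item $\Mod V$ is equivalent to the category of all modules over a finite-dimensional algebra.
\item $V$ is $C_2$-cofinite.
\end{enumerate}
\end{Theorem}

The failure of Ab4* passes from a quotient to the whole algebra, so we also get a statement about algebras that are not self-dual.

\begin{Corollary}[Corollary~\ref{cor:main}]\label{cor:intro}
Let $W$ be a vertex operator algebra with a quotient that is self-dual, strongly finitely generated, of CFT type, and not $C_2$-cofinite. Then $\Mod W$ has neither exact direct products nor enough projectives.
\end{Corollary}

\begin{Remark}
Theorem~\ref{thm:intro} covers the simple affine vertex operator algebras at all non-critical levels (Example~\ref{ex:affine}). It shows that if $\Mod V$ is equivalent to the module category of any ring at all, then $V$ is $C_2$-cofinite. We do not know whether self-duality or strong finite generation can be omitted. Nor do we know whether an algebra as in the theorem that is not $C_2$-cofinite can have a nonzero projective weak module; by the theorem, such a module would have no simple admissible quotient.
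\end{Remark}

\section{Weak modules and their slopes}

\subsection{Preliminaries}

\begin{Convention}\leavevmode
\begin{enumerate}
\item The base field is $\bbC$. Vertex operator algebras are as in \cite{FHL}. We write $V=\bigoplus_n V_n$ for the weight grading, $\vac$ for the vacuum, and $Y(u,z)=\sum_n u_{(n)}z^{-n-1}$. Whenever $\wt u$ appears, $u$ is homogeneous.
\item A \emph{weak module} is a vector space $M$ with operators $u_{(n)}$, linear in $u\in V$, which satisfy the vacuum axiom and the Jacobi identity, and for which $u_{(n)}w=0$ for $n\gg0$ whenever $u\in V$ and $w\in M$. It is \emph{admissible} if it has a grading $M=\bigoplus_{m\geq0}M(m)$ for which $u_{(n)}$ has degree $\wt u-n-1$.
\end{enumerate}
\end{Convention}

On every weak module we have
\begin{align}
[u_{(m)},v_{(n)}]&=\sum_{j\geq0}\binom{m}{j}(u_{(j)}v)_{(m+n-j)},\label{eq:comm}\\
(u_{(m)}v)_{(n)}&=\sum_{j\geq0}(-1)^j\binom{m}{j}\bigl(u_{(m-j)}v_{(n+j)}-(-1)^m v_{(m+n-j)}u_{(j)}\bigr).\label{eq:iter}
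\end{align}
The first sum is finite, and the second is finite on each vector. The contragredient module $V'=\bigoplus_n V_n^*$ of \cite[Section~5.2]{FHL} is given by
\begin{equation}\label{eq:dual}
\langle u_{(n)}f,v\rangle=(-1)^{\wt u}\sum_{j\geq0}\frac{1}{j!}\bigl\langle f,(L(1)^ju)_{(2\wt u-n-j-2)}v\bigr\rangle.
\end{equation}

\begin{Definition}\leavevmode
\begin{enumerate}
\item $V$ is \emph{of CFT type} if $V_0=\bbC\vac$ and $V_n=0$ for $n<0$. It is \emph{self-dual} if $V\cong V'$ as $V$-modules.
\item $V$ is \emph{strongly finitely generated} if there are homogeneous vectors $a^1,\dots,a^d$ such that $V$ is spanned by the vectors $a^{i_1}_{(-p_1-1)}\cdots a^{i_k}_{(-p_k-1)}\vac$ with $k\geq0$ and $p_j\geq0$.
\item Let $C_2(V)$ be the span of all $u_{(n)}v$ with $n\leq-2$. Then $R_V:=V/C_2(V)$ is a commutative algebra under the product $u_{(-1)}v$ (\cite{Zhu}). We call $V$ \emph{$C_2$-cofinite} if $\dim R_V<\infty$.
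\end{enumerate}
\end{Definition}

The images of a set of strong generators generate the algebra $R_V$.

Kernels, cokernels and colimits in $\Mod V$ are computed in vector spaces, and the cyclic modules generate. So $\Mod V$ is a Grothendieck category. Its direct products are in general smaller than cartesian products.

\begin{Proposition}\label{prop:prod}
The direct product $\prod_iM_i$ in $\Mod V$ consists of the families $(w_i)_i$, with $w_i\in M_i$, that have the following property: for each $u\in V$ there is $n_u$ such that $u_{(n)}w_i=0$ for all $n\geq n_u$ and all $i$.
\end{Proposition}

\begin{proof}
By \eqref{eq:comm}, these families form a subspace of the cartesian product that is stable under all modes. The module axioms hold componentwise. Any family of homomorphisms $E\to M_i$ from a weak module $E$ takes values in this subspace.
\end{proof}

We say that $\Mod V$ \emph{satisfies Ab4*} if its direct products are exact, that is, if every direct product of epimorphisms is an epimorphism. The next example shows how this fails when a PBW basis is available.

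\begin{Example}
Let $V$ be the rank one Heisenberg vertex operator algebra, with generator $b$. For $n\geq1$, let $E_n$ be the weak module generated by one vector $1_n$ subject only to the relations $b_{(m)}1_n=0$ for $m>n$. There is an epimorphism $E_n\to V$ with $1_n\mapsto\vac$, and $b_{(n)}$ is injective on $E_n$ by the PBW theorem. So every element of $\prod_nE_n$ has only finitely many nonzero components. Hence $(\vac)_n\in\prod_nV$ does not lift to $\prod_nE_n$.
\end{Example}

For a general $V$ we have no such basis. The positive result is the following; see also \cite{MNT} and \cite[Section~4]{GY}.

\begin{Theorem}[Abe, Buhl and Dong \cite{ABD}; Miyamoto \cite{Miy}; Huang \cite{Hua}]\label{thm:known}
If $V$ is $C_2$-cofinite and of CFT type, then $\Mod V$ is equivalent to the category of all modules over a finite-dimensional algebra.
\end{Theorem}

\begin{proof}
Finitely generated weak modules are grading-restricted generalized modules (\cite{ABD,Miy}). The latter form a finite abelian category (\cite{Hua}); let $P$ be a projective generator of it. Every epimorphism $E\to P$ in $\Mod V$ is already surjective on a finitely generated submodule of $E$, and therefore splits. Thus $P$ is a finitely generated projective generator of $\Mod V$, and $\Mod V$ is the module category of $\End(P)$.
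\end{proof}

\subsection{Zhu's algebra and closed subcategories}

For a weak module $M$, let $\Omega(M)$ be the space of vectors annihilated by all $u_{(n)}$ with $n\geq\wt u$. Zhu's algebra $A(V)$ acts on $\Omega(M)$ through the zero modes $u_{(\wt u-1)}$.

\begin{Theorem}[Zhu \cite{Zhu}; Dong, Li and Mason \cite{DLM}]\label{thm:zhu}
There is an additive functor $L$ from $A(V)$-modules to admissible $V$-modules with the following properties:
\begin{enumerate}
\item $L(S)(0)=\Omega(L(S))=S$.
\item If an admissible module $Q$ is generated by $Q(0)$, and $S$ is a quotient of the $A(V)$-module $Q(0)$, then $L(S)$ is a quotient of $Q$.
\item Up to a shift of the grading, the simple admissible modules are the $L(S)$ with $S$ simple.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:noeth}
The weight filtration on $A(V)$ has an associated graded algebra that is a quotient of $R_V$ (see \cite{ALY}). So $A(V)$ is left and right noetherian if $V$ is strongly finitely generated and of CFT type.
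\end{Remark}

\begin{Definition}
A full subcategory of $\Mod V$ is \emph{closed} if submodules, quotients and direct products of its objects again belong to it (cf.\ \cite[Section~2.1]{Kan}).
\end{Definition}

\subsection{The slope filtration}

In this subsection $V$ is of CFT type, with strong generators $a^1,\dots,a^d$ of positive weights $h_1,\dots,h_d$. We call the $a^i_{(n)}$ the \emph{generating modes}.

Let $U$ be the tensor algebra of $V\otimes\bbC[t,t^{-1}]$, and write $u_{(n)}$ for $u\otimes t^n\in U$. Weak modules are $U$-modules, and their $U$-submodules and $U$-quotients are again weak modules.

\begin{Definition}
Let $r\geq1$ be a real number.
\begin{enumerate}
\item The \emph{$r$-defect} of $u_{(n)}$ is $r\wt u-n-1$. A \emph{monomial} is a product $u^1_{(n_1)}\cdots u^k_{(n_k)}$ with all $u^j$ homogeneous. Its $r$-defect is the sum of the $r$-defects of its factors, and its \emph{size} is $\sum_j\wt u^j$.
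\item For a weak module $M$, let $M^{(r)}$ be the space of vectors annihilated by every mode $u_{(n)}$ of negative $r$-defect. We call these the vectors of \emph{slope at most $r$}.
\end{enumerate}
\end{Definition}

We have $M^{(1)}=\Omega(M)$ and $M^{(r)}\subset M^{(s)}$ for $r\leq s$, and homomorphisms preserve these subspaces. By Proposition~\ref{prop:prod}, every family $(w_i)_i$ with $w_i\in M_i^{(r)}$ belongs to $(\prod_iM_i)^{(r)}$. For an affine vertex algebra and an integer $r$, the space $M^{(r)}$ is the familiar space of invariants of $t^r\kg[t]$.

\begin{Lemma}\label{lem:defect}
Let $r\geq1$, and let $w\in M$ be annihilated by all generating modes of negative $r$-defect. Then $w$ is annihilated by all monomials of negative $r$-defect. In particular $w\in M^{(r)}$.
\end{Lemma}

\begin{proof}
A homogeneous vector of positive weight is a linear combination of vectors $u=a^i_{(-p-1)}v$ with $p\geq0$ and $\wt v<\wt u$. By \eqref{eq:iter}, $u_{(n)}$ acts on any given vector as a finite linear combination of products of a mode of $a^i$ and a mode of $v$. Each such product has size $\wt u-p$, and its $r$-defect is that of $u_{(n)}$ minus $(r-1)p$. The only nonzero mode of $\vac$ is the identity, which has $r$-defect $0$. By induction on weights, any monomial therefore acts on $w$ as a finite linear combination of monomials in the generating modes, none of which has larger size or larger $r$-defect.

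We now use induction on the size. By the previous paragraph it suffices to treat a monomial of negative $r$-defect in the generating modes. One of its factors has negative $r$-defect. Move this factor to the right end, where it annihilates $w$. The $j$th term of \eqref{eq:comm} lowers the size by $j+1$ and the $r$-defect by $(r-1)(j+1)$. So the commutators produced along the way annihilate $w$ by induction.
\end{proof}

Fix a positive common multiple $e$ of $h_1,\dots,h_d$. For $r\in\frac1e\bbZ$ with $r>1$, put
\[
r^-:=r-\tfrac1e,\qquad X_r:=\bigl\{\,a^i_{(rh_i-1)}\bigm| rh_i\in\bbZ\,\bigr\}.
\]
Thus $X_r$ is the set of generating modes of $r$-defect $0$. It has at most $d$ elements, and each of them has negative degree $-(r-1)h_i$.

\begin{Lemma}\label{lem:slope}
Let $M$ be a weak module.
\begin{enumerate}
\item\label{it:union} $M=\bigcup_rM^{(r)}$.
\item\label{it:stable} For $r\geq1$, every mode of $r$-defect $0$ preserves $M^{(r)}$.
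\end{enumerate}
Now let $r\in\frac1e\bbZ$ with $r>1$.
\begin{enumerate}\setcounter{enumi}{2}
\item\label{it:kernel} The elements of $X_r$ commute on $M^{(r)}$, and their common kernel there is $M^{(r^-)}$.
\item\label{it:ad} For each $\pi\in U$ there is $j_0$ such that $[x_1,[x_2,\dots,[x_j,\pi]\dots]]$ annihilates $M^{(r)}$ whenever $j\geq j_0$ and $x_1,\dots,x_j\in X_r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{it:union}) There are finitely many generators, all of positive weight. So for $r\gg0$ a given vector satisfies the hypothesis of Lemma~\ref{lem:defect}.

(\ref{it:stable}) This is immediate from Lemma~\ref{lem:defect}.

(\ref{it:kernel}) By \eqref{eq:comm}, the commutator of two elements of $X_r$ acts as a linear combination of modes of $r$-defect at most $-(r-1)$. So it vanishes on $M^{(r)}$. Since $(n+1)/h_i\in\frac1e\bbZ$, the mode $a^i_{(n)}$ has negative $r^-$-defect if and only if its $r$-defect is at most $0$. The description of the kernel now follows from Lemma~\ref{lem:defect}.

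(\ref{it:ad}) We may assume that $\pi$ is a monomial. By \eqref{eq:comm}, each commutator with an element of $X_r$ replaces a monomial by a linear combination of monomials whose $r$-defect is smaller by at least $r-1>0$. After enough steps Lemma~\ref{lem:defect} applies.
\end{proof}

\section{Self-dual vertex operator algebras}

This section contains the proof of Theorem~\ref{thm:intro}. Each homological hypothesis gives a closed subcategory that contains all modules without nonzero vectors of small slope, but misses a simple admissible module. We then show that such a subcategory cannot exist unless $V$ is $C_2$-cofinite.

\begin{Setting}
Until Corollary~\ref{cor:main}, let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. We keep the notation $a^i$, $h_i$, $d$, $e$, $U$, $X_r$ of the previous section. The letter $r$ denotes an element of $\frac1e\bbZ$ with $r\geq1$.
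\end{Setting}

\begin{Lemma}\label{lem:closed}
Let $Q$ be a nonzero weak module. Assume that $\Mod V$ satisfies Ab4*, or that $Q$ is a quotient of a projective object. Then there are an integer $N\geq1$ and a closed subcategory $\cS\subset\Mod V$ such that $Q\notin\cS$ and $\cS$ contains every $E$ with $E^{(N)}=0$.
\end{Lemma}

\begin{proof}
Fix $0\neq w\in Q$.

Assume Ab4*. For $N\geq1$, let $\cS_N$ consist of the quotients of weak modules $E$ with $E^{(N)}=0$. The condition $E^{(N)}=0$ passes to submodules and direct products. Hence $\cS_N$ is closed under submodules and quotients, and by Ab4* also under direct products. Suppose that $Q\in\cS_N$ for all $N$, and choose epimorphisms $E_N\to Q$ with $E_N^{(N)}=0$. By Ab4*, the constant family $(w)_N\in\prod_NQ$ lifts to some $(w_N)_N\in\prod_NE_N$. This lift has slope at most $r$ for some $r$, by Lemma~\ref{lem:slope}~(\ref{it:union}). For $N\geq r$ we get $w_N\in E_N^{(N)}=0$, which contradicts $w\neq0$. So some $\cS_N$ has the required properties.

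Assume instead that there is an epimorphism $P\to Q$ with $P$ projective. Lift $w$ to $p\in P$, and choose $N$ with $p\in P^{(N)}$. Let $\cS$ consist of all $E$ such that every homomorphism $P\to E$ annihilates $p$. It is clearly closed under submodules and direct products, and it is closed under quotients because $P$ is projective. It contains every $E$ with $E^{(N)}=0$, and it does not contain $Q$.
\end{proof}

\begin{Setting}\label{set:S}
In Lemmas~\ref{lem:J}--\ref{lem:lower} we fix the following data.
\begin{enumerate}
\item An integer $N\geq1$ and a closed subcategory $\cS\subset\Mod V$ containing every $E$ with $E^{(N)}=0$. We define left ideals
\[
J_r:=\{\,\pi\in U\mid \pi E^{(r)}=0\text{ for all }E\in\cS\,\}.
\]
\item A division $\bbC$-algebra $D$ and a nonzero $A(V)$-$D$-bimodule $T$ with $\dim_DT<\infty$. Put $M:=L(T)$. By functoriality, $M$ is a graded right $D$-vector space on which $U$ acts $D$-linearly, and $M^{(1)}=M(0)=T$. We write
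\[
M_{\leq n}:=\bigoplus_{m\leq n}M(m),\qquad g_r(n):=\dim_D\bigl(M^{(r)}\cap M_{\leq n}\bigr).
\]
\end{enumerate}
We say that $J_r$ \emph{detects} $M$ if some \emph{finite} subset of $J_r$ has common kernel $0$ in $M^{(r)}$.
\end{Setting}

\begin{Lemma}\label{lem:J}\leavevmode
\begin{enumerate}
\item\label{it:J1} $U/J_r$ is a weak module in $\cS$, and the class of $1$ has slope at most $r$.
\item\label{it:J2} $J_rx\subset J_r$ for every mode $x$ of $r$-defect $0$.
\item\label{it:J3} If $r>1$, then $J_{r^-}=J_r+UX_r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{it:J1}) For each $\pi\in U\setminus J_r$, choose $E_\pi\in\cS$ and $w_\pi\in E_\pi^{(r)}$ with $\pi w_\pi\neq0$. The family $(w_\pi)_\pi$ is a vector of slope at most $r$ in $\prod_\pi E_\pi\in\cS$, and its annihilator is $J_r$.

(\ref{it:J2}) This follows from Lemma~\ref{lem:slope}~(\ref{it:stable}).

(\ref{it:J3}) Lemma~\ref{lem:slope}~(\ref{it:kernel}) gives $J_r+UX_r\subset J_{r^-}$. Conversely, $U/(J_r+UX_r)$ lies in $\cS$ by (\ref{it:J1}), and the class of $1$ has slope at most $r^-$ by Lemma~\ref{lem:slope}~(\ref{it:kernel}). So $J_{r^-}$ annihilates this class.
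\end{proof}

\begin{Lemma}\label{lem:ascent}
If $J_1$ detects $M$, then $J_r$ detects $M$ for every $r$.
\end{Lemma}

\begin{proof}
Let $r>1$, and assume inductively that a finite set $F\subset J_{r^-}$ has common kernel $0$ in $M^{(r^-)}$. Since $UX_r$ annihilates $M^{(r^-)}$, we may assume $F\subset J_r$ by Lemma~\ref{lem:J}~(\ref{it:J3}). Let $F'$ be the set of all
\[
[x_1,[x_2,\dots,[x_j,\pi]\dots]]\qquad(j\geq0,\ \pi\in F,\ x_1,\dots,x_j\in X_r).
\]
Then $F'\subset J_r$ by Lemma~\ref{lem:J}~(\ref{it:J2}). By Lemma~\ref{lem:slope}~(\ref{it:ad}), all but finitely many elements of $F'$ annihilate $M^{(r)}$. So it suffices to show that the common kernel $K$ of $F'$ in $M^{(r)}$ is zero.

For $w\in K$, $x\in X_r$ and $\pi\in F'$, we have $\pi xw=x\pi w-[x,\pi]w=0$. Hence $K$ is stable under $X_r$. The elements of $X_r$ have negative degree, so each vector of $M$ is annihilated by all sufficiently long products of them. If $K\neq0$, it therefore contains a nonzero vector annihilated by $X_r$. This vector lies in $M^{(r^-)}$ and is annihilated by $F$, a contradiction.
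\end{proof}

\begin{Lemma}\label{lem:nilp}
Let $r>N$. If $J_r$ detects $M$, then every $x\in X_r$ is nilpotent on $M^{(r)}$.
\end{Lemma}

\begin{proof}
The left ideals $\Ann_U(x^kM^{(r)})$ increase with $k\geq0$. Let $I$ be their union, and put $E:=U/I$. The module $U/\Ann_U(M^{(r)})$ is isomorphic to the submodule of $\prod_{w\in M^{(r)}}M$ generated by $(w)_w$. So its quotient $E$ is a weak module in which the class of $1$ has slope at most $r$.

We claim that $x$ is injective on $E$. Let $\pi\in U$ satisfy $x\pi x^kM^{(r)}=0$. By Lemma~\ref{lem:slope}~(\ref{it:ad}), there is $j$ such that
\[
\sum_{i=0}^{j}(-1)^i\binom{j}{i}x^{j-i}\pi x^{i}
\]
annihilates $M^{(r)}$. Apply this element to $x^kw$ with $w\in M^{(r)}$. The terms with $i<j$ vanish, so $\pi x^{j+k}w=0$. Thus $\pi\in I$, which proves the claim.

Since $r>N$, the mode $x$ has negative $N$-defect and annihilates $E^{(N)}$. Hence $E^{(N)}=0$. It follows that $E\in\cS$, and so $J_r\subset I$. Every finite subset of $J_r$ therefore annihilates $x^kM^{(r)}$ for some $k$. Since $J_r$ detects $M$, we conclude that $x^kM^{(r)}=0$ for some $k$.
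\end{proof}

\begin{Lemma}\label{lem:upper}\leavevmode
\begin{enumerate}
\item\label{it:poly} For each $r$, the function $g_r$ is finite and bounded above by a polynomial.
\item\label{it:const} If $J_1$ detects $M$, then there is a constant $C>0$ with $g_{N+2}(n)\leq Cg_N(n)$ for all $n\geq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $x$ is an endomorphism of a $D$-vector space $H$ with $x^k=0$, then $\dim H\leq k\dim\ker x$. By induction, if $H$ has at most $d$ commuting endomorphisms whose $k$th powers vanish, then $\dim H$ is at most $k^d$ times the dimension of their common kernel.

For $r>1$, apply this to $X_r$ acting on $H=M^{(r)}\cap M_{\leq n}$. By Lemma~\ref{lem:slope}~(\ref{it:kernel}),
\[
g_r(n)\leq k^dg_{r^-}(n)\qquad\text{if $x^kH=0$ for all $x\in X_r$.}
\]
We can always take $k=n+1$. Since $g_1(n)=\dim_DT$, this proves (\ref{it:poly}). Under the hypothesis of (\ref{it:const}), Lemmas~\ref{lem:ascent} and~\ref{lem:nilp} allow us to take $k$ independent of $n$, for each of the finitely many $r$ with $N<r\leq N+2$.
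\end{proof}

We now prove an inequality in the opposite direction. Self-duality is used only in the next lemma. The idea of viewing functionals on $R_V$ as vectors annihilated by high modes goes back to Li \cite{Li99}.

\begin{Lemma}\label{lem:chain}
Assume that $V$ is not $C_2$-cofinite. Then one of the generators $a=a^i$, of weight $h=h_i$, has the following property. For each $k\geq0$ there are $v_0,\dots,v_k\in V^{(2)}$ with
\[
v_0=\vac,\qquad a_{(2h-1)}v_j=v_{j-1}\quad(1\leq j\leq k).
\]
\end{Lemma}

\begin{proof}
The commutative algebra $R_V$ is infinite-dimensional and generated by the images of $a^1,\dots,a^d$. So one of them, say $a$, is not nilpotent in $R_V$. Put $x:=a_{(2h-1)}$.

Let $f\in V'$ vanish on $C_2(V)$. By \eqref{eq:dual}, we have $u_{(n)}f=0$ for $n\geq2\wt u$, that is, $f\in(V')^{(2)}$. The same formula gives
\[
\langle xf,v\rangle=(-1)^h\langle f,a_{(-1)}v\rangle,
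\]
so $xf$ again vanishes on $C_2(V)$. Since $C_2(V)$ is graded and does not contain $(a_{(-1)})^k\vac$, we can choose such an $f\in V_{kh}^*$ with $\langle f,(a_{(-1)})^k\vac\rangle\neq0$. Then $x^kf$ is a nonzero element of $V_0^*$. An isomorphism $V'\to V$ maps it to a nonzero multiple of $\vac$. After rescaling $f$, we take $v_j$ to be the image of $x^{k-j}f$.
\end{proof}

In the following lemma, a vector of slope at most $2$ placed at the point $1$ collides with a vector of slope at most $N$ placed at $0$. This is an algebraic form of the collision limits that produce irregular vectors in conformal field theory (see \cite{GT}).

\begin{Lemma}\label{lem:lower}
Assume that $V$ is not $C_2$-cofinite. Then there is an integer $c\geq1$ such that
\[
g_{N+2}(n+ck)\geq(k+1)\,g_N(n)\qquad\text{for all }n,k\geq0.
\]
\end{Lemma}

\begin{proof}
Let $\overline M$ be the cartesian product of the spaces $M(m)$. The modes act on $\overline M$ degree by degree. For $v\in V$ and $w\in M$, put
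\[
\psi(v,w):=\sum_{m\in\bbZ}v_{(m)}w\in\overline M.
\]
Each degree receives finitely many terms, $\psi$ is $D$-linear in $w$, and $\psi(\vac,w)=w$. For a polynomial $\varphi(t)=\sum_m\lambda_mt^m$, write $u[\varphi(t)]:=\sum_m\lambda_mu_{(m)}$. Summing \eqref{eq:comm} over all modes of $v$ gives
\begin{equation}\label{eq:ward}
u[\varphi(t)]\,\psi(v,w)=\psi\bigl(u[\varphi(1+t)]v,\,w\bigr)+\psi\bigl(v,\,u[\varphi(t)]w\bigr).
\end{equation}

Take $a$, $h$ and $v_0,\dots,v_k$ from Lemma~\ref{lem:chain}, and put $v_{-1}:=0=a_{(2h-1)}\vac$. Set
\[
\theta:=a\bigl[t^{Nh}(t-1)^{2h-1}\bigr],\qquad c:=(N+1)h.
\]
The operator $\theta$ lowers degrees by at most $c$. Let $w\in M^{(N)}$, let $u\in V_l$, and let $s\geq0$. Since $v_j\in V^{(2)}$, formula \eqref{eq:ward} yields
\begin{align}
u\bigl[t^{Nl+s}(t-1)^{2l}\bigr]\,\psi(v_j,w)&=0,\label{eq:kill}\\
\theta\,\psi(v_j,w)&=\psi(v_{j-1},w).\label{eq:shift}
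\end{align}

Consider $\xi=\sum_{j=0}^k\psi(v_j,w_j)$, where $w_0,\dots,w_k\in M^{(N)}\cap M_{\leq n}$ are not all zero. If $j$ is the largest index with $w_j\neq0$, then $\theta^j\xi=w_j$ by \eqref{eq:shift}. Hence $\xi\neq0$, and its lowest nonzero component $\xi_m\in M(m)$ has degree $m\leq n+ck$.

The operator in \eqref{eq:kill} annihilates $\xi$. It is the sum of $u_{((N+2)l+s)}$ and of modes of strictly higher degree. Looking at the lowest degree, we find $u_{((N+2)l+s)}\xi_m=0$. As $u$ and $s$ are arbitrary, $\xi_m\in M^{(N+2)}$.

The vectors $\xi$, together with $0$, thus form a $D$-vector space of dimension $(k+1)g_N(n)$. Filter it by the degree of the lowest nonzero component. The $m$th subquotient embeds in $M^{(N+2)}\cap M(m)$, and it is zero for $m>n+ck$. The inequality follows.
\end{proof}

\begin{Proposition}\label{prop:key}
Assume that $V$ is not $C_2$-cofinite. Let $N\geq1$ be an integer, and let $\cS\subset\Mod V$ be a closed subcategory containing every $E$ with $E^{(N)}=0$. Then $\cS$ contains every simple admissible module.
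\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:zhu}, we must show that $L(S)\in\cS$ for every simple $A(V)$-module $S$. Let $\kp$ be the annihilator of $S$. The ring $A(V)/\kp$ is prime, and it is noetherian by Remark~\ref{rem:noeth}. By Goldie's theorem (see \cite[Chapter~6]{GW}), its classical quotient ring has the form $\End_D(T)$, where $T$ is a finite-dimensional right vector space over a division $\bbC$-algebra $D$. A $D$-subspace of $T$ that is stable under $A(V)$ is also stable under the inverses of the regular elements of $A(V)/\kp$, because it is finite-dimensional. So $T$ is a simple $A(V)$-$D$-bimodule. We use Setting~\ref{set:S} with this $T$.

Suppose that $J_1T\neq0$. The zero modes have $1$-defect $0$, so the common kernel of $J_1$ in $T$ is a sub-bimodule by Lemma~\ref{lem:J}~(\ref{it:J2}). It is therefore zero. Since $\dim_DT<\infty$, a finite subset of $J_1$ already has common kernel $0$ in $T=M^{(1)}$. In other words, $J_1$ detects $M$.

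Take $C$ from Lemma~\ref{lem:upper}~(\ref{it:const}) and $c$ from Lemma~\ref{lem:lower}, and fix $k\geq1$ with $k+1\geq2C$. For all $n\geq0$ we obtain
\[
C\,g_N(n+ck)\geq g_{N+2}(n+ck)\geq(k+1)\,g_N(n)\geq2C\,g_N(n).
\]
Since $g_N(0)=\dim_DT\geq1$, this gives $g_N(jck)\geq2^j$ for all $j\geq0$. This contradicts Lemma~\ref{lem:upper}~(\ref{it:poly}).

Hence $J_1T=0$. Let $w_1,\dots,w_q$ be a $D$-basis of $T$, and let $Q\subset M^{\oplus q}$ be the submodule generated by $w=(w_1,\dots,w_q)$. It is a quotient of $U/J_1$, so $Q\in\cS$ by Lemma~\ref{lem:J}~(\ref{it:J1}). It is admissible and generated by $Q(0)=A(V)w\cong A(V)/\kp$, which has $S$ as a quotient. By Theorem~\ref{thm:zhu}, $L(S)$ is a quotient of $Q$, and so it lies in $\cS$.
\end{proof}

We can now complete the proof of the results stated in the introduction.

\begin{Theorem}[Theorem~\ref{thm:intro}]\label{thm:main}
Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. The following are equivalent:
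\begin{enumerate}
\item\label{m1} $\Mod V$ satisfies Ab4*.
\item\label{m2} $\Mod V$ has enough projectives.
\item\label{m3} Some simple admissible $V$-module is a quotient of a projective object of $\Mod V$.
\item\label{m4} $\Mod V$ is equivalent to the category of all modules over a finite-dimensional algebra.
\item\label{m5} $V$ is $C_2$-cofinite.
\end{enumerate}
\end{Theorem}

\begin{proof}
Simple admissible modules exist: $L(V_0)$ is one.

(\ref{m5})$\Rightarrow$(\ref{m4}): This is Theorem~\ref{thm:known}.

(\ref{m4})$\Rightarrow$(\ref{m1}) and (\ref{m4})$\Rightarrow$(\ref{m2})$\Rightarrow$(\ref{m3}): These are clear.

(\ref{m1})$\Rightarrow$(\ref{m5}) and (\ref{m3})$\Rightarrow$(\ref{m5}): In both cases Lemma~\ref{lem:closed} applies to some simple admissible module $Q$. It gives an integer $N$ and a closed subcategory that contains every $E$ with $E^{(N)}=0$ but does not contain $Q$. By Proposition~\ref{prop:key}, $V$ is $C_2$-cofinite.
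\end{proof}

The corollary follows by restriction to a closed subcategory. The same reduction is used for closed subschemes by Kanda \cite[Corollary~1.2]{Kan}, who proved that a divisorial noetherian scheme is affine if its quasi-coherent sheaves satisfy Ab4*.

\begin{Corollary}[Corollary~\ref{cor:intro}]\label{cor:main}
Let $W$ be a vertex operator algebra with a quotient $V$ that is self-dual, strongly finitely generated, of CFT type, and not $C_2$-cofinite. Then $\Mod W$ does not satisfy Ab4* and does not have enough projectives.
\end{Corollary}

\begin{proof}
Weak $V$-modules are the weak $W$-modules on which the kernel of $W\to V$ acts by zero. By Proposition~\ref{prop:prod} they form a closed subcategory of $\Mod W$. So epimorphisms and direct products in $\Mod V$ agree with those in $\Mod W$. By Theorem~\ref{thm:main}, some direct product of epimorphisms in $\Mod V$ is not an epimorphism, and the same then holds in $\Mod W$. Finally, an abelian category with direct products and enough projectives satisfies Ab4*, because epimorphisms can be tested by lifting maps from projectives.
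\end{proof}

\begin{Example}\label{ex:affine}
Let $\kg$ be a finite-dimensional simple Lie algebra, and let $L_k(\kg)$ be the simple affine vertex operator algebra of level $k\neq-h^\vee$. It is of CFT type and strongly generated by its weight one space. This space is annihilated by $L(1)$, so $L_k(\kg)$ is self-dual by \cite{Li94}. It is $C_2$-cofinite if and only if $k$ is a nonnegative integer (\cite{Zhu,DM}). Hence $\Mod L_k(\kg)$ has exact direct products, or enough projectives, precisely at these levels. At every other non-critical level, no simple admissible module is a quotient of a projective weak module.
\end{Example}

\end{document}
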